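\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^\dagger}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\rss}{\rho_{\rm ss}}
\newcommand{\erf}[1]{Eq.~(\ref{#1})}
\newcommand{\head}[1]{\medskip{\em #1}.}

\begin{document}

\title{Physical realizability of arbitrary pure state ensembles:\\
a complete criterion, and the extent of the preferred ensemble fact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ensemble of pure states for the steady state of an open quantum system is physically realizable (PR) if it describes the system at all times under some monitoring of the environment. We show that an arbitrary ensemble is PR exactly when the master equation cannot increase its mean of any convex function of the state. In finite dimension $D$, every PR ensemble can be produced by counting and homodyne detectors that are set according to the present state alone. We deduce that non-PR ensembles exist for {\em every} system relaxing to a full-rank state, except under pure replacement dynamics. The PR ensembles are nowhere dense whenever there are at most $2D-3$ Lindblad operators, and contain an open set for almost every system with more. For an atom laser, without linearization, we show that the coherent state ensemble is not PR even in the absence of interactions, and we bound how closely any monitoring can approach it.
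\end{abstract}

\maketitle

\head{Introduction}
A mixed state does not determine the pure states of which it is a mixture. Any probability measure $\wp$ on the rank-one projectors $\Pi=\ket\psi\bra\psi$ such that
\begin{equation}
\rho=\int\Pi\,d\wp(\Pi)
\end{equation}
is an {\em ensemble} for $\rho$, and at a single instant each such ensemble can be realized by measuring a purifying environment \cite{HJW}.

Matters are different for the steady state $\rss$ of a master equation $\dot\rho=\cL\rho$, if one ensemble is to apply at all times. Wiseman and Vaccaro \cite{WV01} called such an ensemble {\em physically realizable} (PR). They expressed this property through the existence of transition probabilities between the members, and reduced it to a classical master equation for discrete ensembles and to a matrix inequality for uniform Gaussian ensembles of linear systems. Using a linearized atom laser, they showed that a system can have both PR and non-PR ensembles. This is the {\em preferred ensemble fact} (PE-fact).

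Later work has developed those two cases. Wiseman and Doherty \cite{WD05} characterized the covariances that diffusive monitoring can produce in linear systems. Karasik, Warszawski and Wiseman \cite{KW11,WW19} studied how small a finite PR ensemble can be. However, a typical monitoring produces an ensemble that is neither finite nor Gaussian. For a {\em given} monitoring, the uniqueness of this ensemble is well understood \cite{BFPP}. The inverse problem is to find which ensembles arise from {\em some} monitoring. For the laser, the search was confined to continuous Markovian unravellings of the linearized model, because the set of all unravellings is so large \cite{WV02}.

In this letter we solve the inverse problem. The criterion we obtain refers only to $\wp$ and $\cL$. With it we determine, in finite dimension, exactly which systems exhibit the PE-fact, and exactly when realizability can survive all small changes of the ensemble.

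The letter proceeds as follows. We first define realizability for general ensembles, then prove the criterion, and then show which detectors suffice. Next we establish the PE-fact in general. We then turn to linear systems and to the exact atom laser, and end with a discussion.

\head{Trajectories and the HJW Theorem}
Let $e^{\cL t}$ be a strongly continuous semigroup of channels on a separable Hilbert space, with a unique stationary state $\rss$. Suppose that monitoring keeps the system in a pure state $\Pi_t$. Since measurements on the environment do not change the average evolution,
\begin{equation}\label{mart}
{\rm E}[\Pi_t\,|\,\Pi_r,\ r\le s]=e^{\cL(t-s)}\Pi_s\qquad(s\le t).
\end{equation}
We call $\wp$ PR if there is a stationary process of pure states that obeys \erf{mart} and has one-time distribution $\wp$. As in Ref.~\cite{WV01}, the weights are required to be stationary, so they give the expected fractions of time spent in each set of states.

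The Hughston-Jozsa-Wootters (HJW) theorem \cite{HJW} gives any such process an operational meaning. Take any times $t_0<t_1<\cdots$. Given the results up to $t_k$, the conditional distribution of $\Pi_{t_{k+1}}$ is an ensemble for $e^{\cL(t_{k+1}-t_k)}\Pi_{t_k}$. It can therefore be produced by measuring the part of the environment that interacted with the system between these two times. Thus one and the same process is realized on every time grid, however fine. In finite dimension we will also give detectors that operate in continuous time.

\head{Establishing the Criterion}
We will prove that the following two conditions on an ensemble $\wp$ are equivalent.
\begin{itemize}
\item[(i)] $\wp$ is PR.
\item[(ii)] For all $\tau>0$, and all functions $f(\rho)=\max_i\Tr[B_i\rho]$ formed from finitely many bounded Hermitian operators,
\begin{equation}\label{cx}
\int f(e^{\cL\tau}\Pi)\,d\wp\le\int f(\Pi)\,d\wp .
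\end{equation}
\end{itemize}
In finite dimension they are also equivalent to each of the next two.
\begin{itemize}
\item[(iii)] For every polynomial $f$ that is convex on the set of states, the derivative of $f$ along $\cL\Pi$ satisfies
\begin{equation}\label{gen}
\int f'(\Pi)[\cL\Pi]\,d\wp\le0 .
\end{equation}
\item[(iv)] $\wp$ is a stationary distribution for an arrangement of counting and homodyne detectors whose setting depends only on the present state $\Pi_t$.
\end{itemize}
Condition (iv) is made precise, and proved, in the next section.

That (i) implies (ii) is Jensen's inequality applied to \erf{mart}. The same inequality, averaged over time, shows that the limiting occupation measure of a non-stationary monitoring also obeys (ii), so nothing is lost by assuming stationarity.

For the converse we use the theorem of Cartier, Fell and Meyer \cite{CFM}. Let $\lambda$ and $\wp$ be probability measures on a compact metrizable convex subset of a locally convex space. The theorem states that if $\int f\,d\lambda\le\int f\,d\wp$ for all continuous convex $f$, then some Markov kernel carries $\lambda$ to $\wp$ and sends each point to a distribution whose mean is that point.

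We apply it to the set $\{\rho\ge0:\Tr\rho\le1\}$ with the weak-$*$ topology. Every continuous convex function on this set is a uniform limit of maxima of finitely many continuous affine functions, so \erf{cx} holds for all of them. Taking $\lambda$ to be the distribution of $e^{\cL\tau}\Pi$, we obtain a kernel $w_\tau$ such that, for $\wp$-almost every $\Pi$,
\begin{equation}\label{kernel}
\int\Pi'\,w_\tau(\Pi,d\Pi')=e^{\cL\tau}\Pi,\qquad \int d\wp(\Pi)\,w_\tau(\Pi,\cdot)=\wp .
\end{equation}
The second equation forces $w_\tau$ to be concentrated on pure states. For discrete ensembles these are the conditions of Ref.~\cite{WV01}.

It remains to obtain one process for all times. Form the stationary Markov chain with kernel $w_\tau$ for $\tau=2^{-n}$. All one-time distributions equal $\wp$, so the joint distributions at any finite set of dyadic times are tight. Along a diagonal subsequence they all converge. Stationarity survives the limit, and so does \erf{mart}, since it can be tested against bounded continuous functions of finitely many earlier states. The limiting process satisfies
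\begin{equation}
{\rm E}\,\Tr[(\Pi_t-\Pi_s)^2]=2-2\int\Tr[\Pi\,e^{\cL|t-s|}\Pi]\,d\wp\to0\qquad(t-s\to0).
\end{equation}
It therefore extends to all real times by mean-square continuity, which proves (i).

In finite dimension, (iii) follows from \erf{cx} by differentiating at $\tau=0$. Conversely, if $f$ is a convex polynomial then so is $f\circ e^{\cL s}$. Equation (\ref{gen}) for this function says that $\int f(e^{\cL s}\Pi)\,d\wp$ is non-increasing in $s$. Convex polynomials are uniformly dense among continuous convex functions on the states, so (ii) follows.

\head{Counting and Homodyne Detection Suffice}
Let the dimension be $D<\infty$, and write
\begin{equation}
\cL\rho=A\rho+\rho A\dg+\sum_{l=1}^Lc_l\rho c_l\dg,\qquad c_v\equiv\sum_lv_lc_l\quad(v\in\mathbb C^L).
\end{equation}
A {\em detector} is a pair $(u,\epsilon)$, with $u$ a unit vector and $0\le\epsilon\le\infty$. It counts quanta in the output mode $u$ after a local oscillator is added, so that its jump operator is $c_u+1/\epsilon$. Direct counting is $\epsilon=\infty$, and homodyne detection is $\epsilon=0$. A {\em setting} is a positive measure $m$ on the detectors with $\int uu\dg\,dm=1$, which means that the entire output is used. The settings form a compact convex set. These are standard unravellings \cite{BH95,WM10}; our claim is that no others are needed.

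We extend a smooth function $F$ on the pure states to all vectors by $F(z\psi)=|z|^2F(\Pi)$, for $\|\psi\|=1$. The extension has a Lipschitz gradient. The stochastic Schr\"odinger equation for the setting $m$ has the generator
\begin{equation}\label{Gm}
{\cal G}_mF(\Pi)=F'(\psi)[A\psi]+\int\frac{F(\psi+\epsilon c_u\psi)-F(\psi)-\epsilon F'(\psi)[c_u\psi]}{\epsilon^2}\,dm .
\end{equation}
The integrand extends continuously to $\epsilon=0$ and $\epsilon=\infty$. Thus ${\cal G}_mF$ is continuous in $(\Pi,m)$ and affine in $m$. For $F=\Tr[B\Pi]$ it equals $\Tr[B\cL\Pi]$, and in particular ${\cal G}_m1=0$. Subtracting a constant from $F$ then shows that ${\cal G}_mF\le0$ at a maximum of $F$.

Condition (iv) means that there are a measurable rule $\Pi\mapsto m_\Pi$ and a stationary process with distribution $\wp$ such that
\begin{equation}\label{mp}
F(\Pi_t)-\int_0^t{\cal G}_{m_{\Pi_s}}F(\Pi_s)\,ds
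\end{equation}
is a martingale for all smooth $F$. That is, $\Pi_t$ is a weak solution of the adaptive stochastic Schr\"odinger equation. Taking $F$ linear gives \erf{mart}, so (iv) implies (i).

The converse rests on a comparison between arbitrary measurements and our detectors. We claim that any kernels obeying the first of Eqs.~(\ref{kernel}) satisfy, as $\tau=2^{-n}\to0$,
\begin{equation}\label{key}
\liminf\frac1\tau\left[\int F(\Pi')\,w_\tau(\Pi,d\Pi')-F(\Pi)\right]\ge\min_m{\cal G}_mF(\Pi),
\end{equation}
and that the quotient is bounded below uniformly in $\Pi$ and $\tau$.

To prove this, fix $\psi$ and write $F'(\psi)[\phi]=2{\rm Re}\an{\xi|\phi}$. Homogeneity gives $\an{\xi|\psi}=F(\psi)$. Put $B=\ket\xi\bra\psi+\ket\psi\bra\xi-F(\psi)\Pi$ and $F_0(\phi)=F(\phi)-\bra\phi B\ket\phi$. The quadratic form contributes $\Tr[B\cL\Pi]$ to both sides of \erf{key}, with uniformly bounded quotient, so it is enough to treat $F_0$.

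Both $F_0$ and its gradient vanish on the complex line through $\psi$. For $\eta\perp\psi$ we therefore have $|F_0(z\psi+\eta)|\le C\|\eta\|^2$ and $\|F_0'(z\psi+\eta)\|\le C\|\eta\|$, with $C$ independent of $z$ and $\psi$. Hence
\begin{equation}
h(\eta)=\inf_{z\in\mathbb C}F_0(z\psi+\eta)
\end{equation}
is continuous and obeys $h(z\eta)=|z|^2h(\eta)$. For positive operators $Y$ on $\psi^\perp$, define its convex roof
\begin{equation}
\hat h(Y)=\min\Big\{\sum_kh(\eta_k):\ \sum_k\ket{\eta_k}\bra{\eta_k}=Y\Big\}.
\end{equation}
This is convex, positively homogeneous and at least $-C\,\Tr Y$. It is lower semicontinuous, because $D^2$ terms always suffice. By Jensen's inequality,
\begin{equation}
\frac1\tau\int F_0\,dw_\tau\ge\hat h\big(\tau^{-1}(1-\Pi)(e^{\cL\tau}\Pi)(1-\Pi)\big).
\end{equation}
This gives the uniform bound. It also shows that the lower limit is at least $\hat h(Q)$, where
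\begin{equation}\label{Q}
Q=(1-\Pi)(\cL\Pi)(1-\Pi)=ZZ\dg,\qquad Zv\equiv(1-\Pi)c_v\psi .
\end{equation}

Now take any decomposition $Q=\sum_k\ket{\eta_k}\bra{\eta_k}$ into nonzero vectors, and any complex numbers $z_k$. Let $v_k=Z^+\eta_k$, with $Z^+$ the pseudo-inverse. Then $Zv_k=\eta_k$, and $\sum_kv_kv_k\dg$ is the projector orthogonal to $\ker Z$. We can write $z_k\psi+\eta_k=(c_{v_k}+b_k)\psi$, and make $b_k\ge0$ by multiplying $v_k$, $\eta_k$ and $z_k$ by a common phase. Give weight $\|v_k\|^2$ to the detector $(v_k/\|v_k\|,\|v_k\|/b_k)$, and count directly the modes in an orthonormal basis of $\ker Z$. This is a setting, and by \erf{Gm} it has
\begin{equation}
{\cal G}_mF_0(\Pi)=\sum_kF_0(z_k\psi+\eta_k).
\end{equation}
Optimizing over the $z_k$ and the decomposition gives $\min_m{\cal G}_mF_0\le\hat h(Q)$, which proves \erf{key}.

If $\wp$ satisfies (ii), the bracket in \erf{key} has zero mean by the second of Eqs.~(\ref{kernel}). Fatou's lemma then gives $\int\min_m{\cal G}_mF\,d\wp\le0$ for all $F$. Consider the compact convex set of joint distributions $\pi$ for $(\Pi,m)$ with marginal $\wp$. We have shown that for each $F$ one of them has $\int{\cal G}_mF\,d\pi\le0$. For finitely many functions $F_j$, the vectors with components $\int{\cal G}_mF_j\,d\pi$ form a compact convex set. No linear functional separates this set strictly from the origin, so it contains the origin. By compactness, a single $\pi$ gives zero for all $F$. Let $m_\Pi$ be the conditional mean of $m$ under $\pi$. Then
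\begin{equation}\label{inv}
\int{\cal G}_{m_\Pi}F(\Pi)\,d\wp=0\qquad\mbox{for all smooth }F .
\end{equation}

Finally we use the controlled form of Echeverr\'{\i}a's theorem, due to Kurtz and Stockbridge \cite{KS98}. It applies when the state and control spaces are compact and metric, and the generator is defined on a dense algebra of functions, is jointly continuous, and obeys the positive maximum principle. It then states that \erf{inv} implies the existence of a stationary process with distribution $\wp$ for which the quantities (\ref{mp}) are martingales. We have verified all of these hypotheses, so (iv) holds.

\head{The Preferred Ensemble Fact for Every System}
Let $2\le D<\infty$, and suppose that every state relaxes to a full-rank $\rss$. (For a mixed $\rss$ of lower rank, restrict the system to its support.) Give the ensembles for $\rss$ the weak topology. By (iii), the PR ones form a closed convex subset. Write ${\cal R}Y=\rss\Tr Y$ for the replacement channel. We will prove three statements.
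\begin{itemize}
\item[(a)] There is always a continuum of PR ensembles.
\item[(b)] Every ensemble is PR if and only if $\cL=\kappa({\cal R}-1)$ for some $\kappa>0$. In all other cases there is a non-PR ensemble with just $D$ members.
\item[(c)] The PR ensembles contain a nonempty open set if
\begin{equation}\label{star}
\sum_l|\bra\phi c_l\ket\psi|^2>0\qquad\mbox{for all unit vectors }\phi\perp\psi,
\end{equation}
and are nowhere dense otherwise. Equation (\ref{star}) fails for every system with $L\le2D-3$, and holds for almost every system with $L\ge2D-2$.
\end{itemize}

We begin with (a). Every continuous rule $m_\Pi$ has a solution $\wp$ of \erf{inv}. Otherwise the separation argument above would give an $F$ with ${\cal G}_{m_\Pi}F>0$ everywhere, which is impossible at the maximum of $F$. This $\wp$ is PR. By convexity it remains only to rule out that there is just one PR ensemble.

Suppose that $\wp$ is the only one. Apply \erf{inv} to the rules $gm+(1-g)m'$, for all continuous functions $0\le g\le1$. It follows that ${\cal G}_mF={\cal G}_{m'}F$ on the support of $\wp$. Let $m$ be homodyne detection of every $c_l$, and let $m'$ differ from it by replacing one $c_l$ with $ic_l$. For $\psi$ in the support, put $\eta=(1-\Pi)c_l\psi$ and $F(\Pi')=(2{\rm Re}\bra\eta\Pi'\ket\psi)^2$. Then ${\cal G}_mF-{\cal G}_{m'}F=4\|\eta\|^4$ at $\Pi$, so $\eta=0$. Thus every state in the support is an eigenvector of every $c_l$, and there ${\cal G}_m(F^2)=2F{\cal G}_mF$ for all $F$. The martingales (\ref{mp}) then have zero variance, and $\Pi_t=e^{\cL t}\Pi_0$. This contradicts relaxation to a mixed state.

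For (b), replacement dynamics has $e^{\cL\tau}\Pi=e^{-\kappa\tau}\Pi+(1-e^{-\kappa\tau})\rss$, so \erf{cx} holds for every ensemble by convexity. For the converse, note that each member $\Pi$ of a finite PR ensemble obeys the rate equation \cite{WV01}
\begin{equation}\label{rate}
\cL\Pi=\sum_j\gamma_j(\Pi_j-\Pi),\qquad\gamma_j\ge0 .
\end{equation}
This follows from \erf{kernel} because a finitely generated cone is closed.

Each orthonormal basis $\{e_k\}$ defines a $D$-member ensemble through the vectors $\rss^{1/2}e_k$. Suppose all of these are PR, and put ${\cal M}Y=\rss^{-1/2}\cL(\rss^{1/2}Y\rss^{1/2})\rss^{-1/2}$. By \erf{rate}, ${\cal M}\ket e\bra e$ is diagonal in every orthonormal basis containing $e$. It is therefore a combination of $\ket e\bra e$ and $1$. Since ${\cal M}1=0$, the map ${\cal M}$ acts on Hermitian matrices modulo the identity, and there every rank-one projector is an eigenvector. The eigenvalue is continuous in $e$ and takes finitely many values, so it is a constant $-\kappa$. Hence $(\cL+\kappa)Y$ is always proportional to $\rss$. Taking the trace gives $\cL=\kappa({\cal R}-1)$, and relaxation requires $\kappa>0$.

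For (c), suppose first that \erf{star} fails for some $\phi$ and $\psi$, so that $\bra\phi\cL\Pi\ket\phi=0$. Consider a finite ensemble that contains $\Pi$ but no other state orthogonal to $\phi$. If it were PR, \erf{rate} would force all the $\gamma_j$ to vanish, making the pure state $\Pi$ stationary. So it is not PR.

Such ensembles are dense. Given any ensemble and a small $\theta>0$, approximate it by a finite measure with no member orthogonal to $\phi$, and with mean $\rho'$ so close to $\rss$ that $\rss-(1-\theta)\rho'>0$. Subtract from this remainder a small multiple of $\Pi$, leaving a positive definite $Y$. Decompose $Y$ into the vectors $Y^{1/2}e_k$, for a basis with no member orthogonal to $Y^{1/2}\phi$. Together these pieces form an ensemble for $\rss$ of the required kind. The closed set of PR ensembles thus has empty interior.

Now suppose that \erf{star} holds. Then $Q$ in \erf{Q} is positive definite on $\psi^\perp$, uniformly in $\psi$. A Schur complement shows that, for small $\delta>0$, the map $\Phi=1+\delta\cL$ sends every state to a positive definite state. For small $\theta>0$ we can therefore write
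\begin{equation}
\Phi=(1-\theta)\Psi+\theta{\cal R},
\end{equation}
where $\Psi$ has the same property. It follows that $\Psi$ strictly contracts trace distance, and $\rss$ is its only fixed state.

Define a Markov chain by sending $\Pi$ to the Scrooge ensemble \cite{JRW} of $\sigma=\Psi\Pi$. That is, draw a unit vector $e$ with density $D\bra e\sigma\ket e$ relative to the uniform measure, and normalize $\sigma^{1/2}e$. This kernel is weakly continuous, has mean $\Psi\Pi$, and has full support. So it has a stationary distribution $\wp_0$, which has full support and represents $\rss$. By Jensen's inequality,
\begin{equation}\label{p0}
\int f\circ\Psi\,d\wp_0\le\int f\,d\wp_0
\end{equation}
for all continuous convex $f$.

We claim that every ensemble $\wp$ near $\wp_0$ obeys $\int f\circ\Phi\,d\wp\le\int f\,d\wp$ for all such $f$. This implies (iii), because $\delta f'(\Pi)[\cL\Pi]\le f(\Phi\Pi)-f(\Pi)$. If the claim is false, there are ensembles $\wp_n\to\wp_0$ and functions $f_n$ violating it. Subtracting an affine function changes both sides equally, so we may assume $f_n\ge f_n(\rss)=0$. Then $f_n\circ\Phi\le(1-\theta)f_n\circ\Psi$, and after rescaling
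\begin{equation}
\int f_n\circ\Psi\,d\wp_n=1,\qquad\int f_n\,d\wp_n<1-\theta .
\end{equation}

Since $\wp_0$ has full support, any fixed nonempty open set of pure states contains, for large $n$, a point at which $f_n$ is below a constant independent of $n$. A compact set of positive definite states lies in the interior of the convex hull of finitely many pure states, and stays there if these are moved slightly. Hence the $f_n$ are locally uniformly bounded on the positive definite states. A subsequence converges there, locally uniformly, to a convex function $f$, and $\int f\circ\Psi\,d\wp_0=1$.

For $0<s<1$ put ${\cal J}_s=s+(1-s){\cal R}$. Convexity gives $f_n\circ{\cal J}_s\le f_n$, so $\int f\circ{\cal J}_s\,d\wp_0\le1-\theta$. The function $f\circ{\cal J}_s$ is continuous and convex on all states, so \erf{p0} gives $\int f\circ{\cal J}_s\circ\Psi\,d\wp_0\le1-\theta$. Letting $s\to1$ yields the contradiction $1\le1-\theta$.

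Lastly, \erf{star} fails exactly when the $L+1$ equations $\an{\phi|\psi}=0$ and $\bra\phi c_l\ket\psi=0$ have a common solution. These are hyperplane sections of the Segre variety $\mathbb{CP}^{D-1}\times\mathbb{CP}^{D-1}$, which has dimension $2D-2$. They always meet if $L+1\le2D-2$. On the other hand, the orthogonal pairs form a variety of dimension $2D-3$, and each pair imposes $L$ independent linear conditions on $(c_1,\ldots,c_L)$. For $L\ge2D-2$, the operators for which \erf{star} fails therefore lie in a proper algebraic subset. When \erf{star} holds, relaxation to a full-rank state is automatic, by the strict positivity of $\Phi$. This completes the proof of (c).

\head{Linear Dynamics and Arbitrary Ensembles}
The Gaussian inequality of Refs.~\cite{WV01,DK00} is the quadratic case of our criterion. Consider a stable linear system with phase-space vector $\vec z$, drift matrix ${\bf K}$ and diffusion matrix ${\bf D}$. The mean of $\vec z$ evolves by $e^{-{\bf K}\tau}$, and ${\bf K}{\bf V}_{\rm ss}+{\bf V}_{\rm ss}{\bf K}^T={\bf D}$.

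Take any PR ensemble, Gaussian or not, and let ${\bf V}$ be the average of the covariance matrices of its members. Their means $\an{\vec z}$ then have covariance ${\bf U}={\bf V}_{\rm ss}-{\bf V}$. Jensen's inequality for the functions $(\vec b\cdot\an{\vec z})^2$ gives ${\bf U}\ge e^{-{\bf K}\tau}{\bf U}e^{-{\bf K}^T\tau}$. Differentiating at $\tau=0$,
\begin{equation}\label{lmi}
{\bf D}-{\bf K}{\bf V}-{\bf V}{\bf K}^T\ge0 .
\end{equation}
The uncertainty relation is linear in ${\bf V}$, so it too survives the average. These are the two constraints that Ref.~\cite{WD05} found for diffusive monitoring. Thus no photon counting or adaptive scheme can improve on the mean covariances found there.

\head{Example: The Atom Laser}
We now treat the laser model of Refs.~\cite{WV01,WV02} without linearizing it. It has mean boson number $\mu$, interaction strength $\chi$ and excess phase diffusion $\nu\ge0$. In the number basis \cite{Wis99}, with unit damping rate,
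\begin{align}\label{laser}
\dot\rho_{nk}={}&\mu\Big[\frac{2\sqrt{nk}}{n+k}\rho_{n-1,k-1}-\rho_{nk}\Big]+\sqrt{(n+1)(k+1)}\,\rho_{n+1,k+1}-\frac{n+k}2\rho_{nk}\nonumber\\
&-\frac{\nu(n-k)^2}{8\mu}\rho_{nk}-\frac{i\chi}{4\mu}[n(n-1)-k(k-1)]\rho_{nk},
\end{align}
where the first term is absent if $nk=0$. The steady state is diagonal, with Poissonian weights $p_n$.

In the linearized model the coherent state ensemble is PR when $\chi=0$ \cite{WV01}. In the exact model {\em no ensemble of coherent states is PR, for any $\mu>0$, $\chi$ or $\nu$}. To see this, note that the amplitudes $\zeta$ in such an ensemble have ${\rm E}|\zeta|^2=\mu$ and ${\rm E}|\zeta|^4=\mu^2$, so $|\zeta|^2=\mu$ almost surely. These states have $\Pi_{n+1,n}=\zeta p_n/\sqrt{n+1}$. If $e^{\cL\tau}\Pi$ were a mixture of them, $(e^{\cL\tau}\Pi)_{n+1,n}/\Pi_{n+1,n}$ would be independent of $n$. But \erf{laser} gives
\begin{equation}
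\frac{(\cL\Pi)_{n+1,n}}{\Pi_{n+1,n}}=-\frac1{4n+2}-\frac\nu{8\mu}-\frac{i\chi n}{2\mu},
\end{equation}
whose real part depends on $n$.

For $\chi=0$ this obstruction is small at large $\mu$. To quantify the effect of interactions we use
\begin{equation}
\Delta(\wp)=\int\big(\an{a\dg a}-|\an a|^2\big)\,d\wp,
\end{equation}
which vanishes only for ensembles of coherent states. We will show that, for fixed $\chi$ and $\nu$,
\begin{equation}\label{bound}
\liminf_{\mu\to\infty}\ \inf_{\wp\ {\rm PR}}\Delta(\wp)\ge\Delta_{\rm lin}\equiv\min_{\bf V}\frac{\Tr{\bf V}-2}4 .
\end{equation}
The minimum is over real ${\bf V}>0$ with $\det{\bf V}=1$ that satisfy \erf{lmi} for
\begin{equation}
{\bf K}=\begin{pmatrix}1&0\\ \chi&0\end{pmatrix},\qquad{\bf D}=\begin{pmatrix}2&0\\0&2+\nu\end{pmatrix}.
\end{equation}
This is the closest-to-coherent ensemble of the linearized, diffusive theory \cite{WV02}. Equation (\ref{bound}) says that no monitoring of the exact model does better.

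For a sequence $g$ of polynomial growth, put $B_g=g(a\dg a)a$ and $(g,h)=\sum_np_ng^*(n)h(n)$. Then $\Tr[\rss B_g\dg B_h]=\mu(g,h)$. Define
\begin{equation}
C(g,h)=\int\an{B_g}^*\an{B_h}\,d\wp,\qquad W(g,h)=\mu(g,h)-C(g,h).
\end{equation}
Both forms are positive, as $W$ is an average of covariances. Hence both are bounded by $\mu(\cdot,\cdot)$. Also $W(1,1)=\Delta$.

From \erf{laser}, $\cL\dg B_g=B_{\Lambda g}-i\chi B_g/2$, where
\begin{align}
(\Lambda g)(n)={}&\mu[g(n+1)-g(n)]+n[g(n-1)-g(n)]+\frac{\mu\,g(n+1)}{2n+3}\nonumber\\
&-\Big[\frac12+\frac\nu{8\mu}+\frac{i\chi(n-\mu)}{2\mu}\Big]g(n).
\end{align}
Differentiating \erf{cx} for the convex function $|\Tr[B_g\rho]|^2$ gives
\begin{equation}\label{CL}
{\rm Re}\,C(g,\Lambda g)\le0
\end{equation}
for finitely supported $g$. This extends to polynomial $g$ by truncation, since both $g$ and $\Lambda g$ then converge in the Poisson norm.

We choose $h_1=(n-\mu)/\mu$ and $h_2=i(h_1-2)$. These describe amplitude and phase fluctuations without reference to a mean field, and $h_1+ih_2=2$. With $X=(n-\mu)/\sqrt\mu$,
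\begin{equation}
\frac\mu{2n+3}=\frac12-\frac{h_1}2+\frac{2X^2-3}{4\mu}+O(\mu^{-3/2}).
\end{equation}
The error is bounded in every Poisson $L^p$ norm with $p<\infty$, because $n<\mu/2$ has exponentially small probability. Substitution gives $\Lambda h_j=-\sum_kK_{jk}h_k+r_j/\mu$, where, up to terms of vanishing norm,
\begin{equation}
r_1=\tfrac12[1-(1+i\chi)X^2],\qquad r_2=\tfrac i2[4+\nu/2-(3+i\chi)X^2].
\end{equation}

By \erf{CL}, the Hermitian matrix
\begin{equation}\label{Mij}
W(h_i,\Lambda h_j)+W(\Lambda h_i,h_j)+\Gamma_{ij},\qquad\Gamma_{ij}\equiv-\mu(h_i,\Lambda h_j)-\mu(\Lambda h_i,h_j),
\end{equation}
is positive semidefinite. To evaluate $\Gamma$, note that $\mu(h_1,h_1)=1$ and $\mu(h_1,h_2)=i$, while $h_1\to0$ and $h_2\to-2i$ in norm. The means of $r_1$ and $r_2$ tend to $-i\chi/2$ and $\chi/2+i(2+\nu)/4$. It follows that $\Gamma_{11}\to2$, $\Gamma_{22}\to2+\nu$ and ${\rm Re}\,\Gamma_{12}\to\chi-\chi=0$. That is, ${\rm Re}\,\Gamma\to{\bf D}$.

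Take a sequence of PR ensembles with $\mu\to\infty$ and $\Delta$ bounded. Since $W(h_1,h_1)\le1$, the matrix $W(h_i,h_j)$ is bounded, and along a subsequence it tends to
\begin{equation}
\begin{pmatrix}v&\beta+it\\ \beta-it&v'\end{pmatrix},\qquad v\le1,\qquad4\Delta\to v+v'-2t .
\end{equation}
The Cauchy-Schwarz inequality gives $W(h_i,r_j/\mu)=O(\mu^{-1/2})$. Taking the real part of \erf{Mij} therefore shows that the real part of this limit obeys \erf{lmi}. That inequality does not involve $v'$.

Positivity of $W$ gives $vv'\ge\beta^2+t^2$. The covariances in the opposite operator order are positive as well. They exceed $W(h_i,h_j)$ by $\sum_np_n(n+1-\mu)h_i^*h_j$, which tends to $0$ for $i=j$ and to $-2i$ for $(i,j)=(1,2)$. Hence also $vv'\ge\beta^2+(t-2)^2$. Together these imply $v>0$ and $vv'\ge\beta^2+1+2|t-1|$. Using $v\le1$,
\begin{equation}
\lim4\Delta\ge v+\frac{1+\beta^2}v+2|t-1|-2t\ge v+\frac{1+\beta^2}v-2 .
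\end{equation}
Replacing $v'$ by $(1+\beta^2)/v$ gives an admissible ${\bf V}$, and \erf{bound} follows.

The unit matrix violates \erf{lmi} unless $\chi=0$, so $\Delta_{\rm lin}>0$ for any interaction. For large $\chi$ we recover the $\sqrt\chi$ scaling of Ref.~\cite{WV02}. The determinant of \erf{lmi} gives $(2-2v)(2+\nu-2\chi\beta)\ge(\beta+\chi v)^2$. If $\Tr{\bf V}=O(\sqrt\chi)$, then $1/v=O(\sqrt\chi)$ and $\beta=o(\chi v)$, so $-\beta\ge[1-o(1)]\chi v^2/4$. This can be saturated when $v\to0$. Minimizing $1/v+\chi^2v^3/16$ then gives
\begin{equation}
\Delta_{\rm lin}\sim\frac{\sqrt\chi}{2\cdot3^{3/4}}\qquad(\chi\to\infty).
\end{equation}

\head{Discussion}
We have shown that convex functions of the state decide physical realizability for all ensembles. In finite dimension, every ensemble either can be produced by state-dependent counting and homodyne detection, or is excluded by a single convex polynomial. This also turns optimization over all monitoring schemes into a convex problem. By (iii) and the minimax theorem, any continuous cost $g$ satisfies
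\begin{equation}
\min_{\wp\ {\rm PR}}\int g\,d\wp=\sup_f\,\min_\Pi\big\{g(\Pi)+f'(\Pi)[\cL\Pi]\big\},
\end{equation}
where $f$ runs over convex polynomials. Each trial $f$ gives a bound that no experimenter can beat.

The PE-fact, previously shown by example, holds for every relaxing finite-dimensional system with a full-rank steady state, apart from one family. Often it holds in the strong form that realizable ensembles are nowhere dense. This is so for any two or more qubits subject to single-qubit noise, whatever their Hamiltonian, since \erf{star} fails for $\ket{0\cdots0}$ and $\ket{1\cdots1}$. Nevertheless the dynamics never singles out one ensemble.

Two limitations should be noted. Condition (iv) has been proved only in finite dimension. And although the bound (\ref{bound}) is attained in the linearized laser, we have not shown that it is attained in the exact one. What we have shown is that neither the nonlinearity nor a more elaborate measurement can restore the picture of an interacting condensate as a coherent state of unknown phase.

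\end{document}
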